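\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\bR{{\mathbb R}}
\def\bC{{\mathbb C}}
\def\bH{{\mathbb H}}
\def\bE{{\mathbb E}}
\def\bP{{\mathbb P}}
\def\pB{{\mathcal B}}
\def\pQ{{\mathcal Q}}
\def\pU{{\mathcal U}}
\def\qi{{\bf i}}
\def\qj{{\bf j}}
\def\eps{\varepsilon}
\def\Sp{{\rm Sp}}
\def\U{{\rm U}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Nearly flat qustochastic matrices]
{On qustochastic matrices near the van der Waerden matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that, for all large $n$, every $n$ by $n$ bistochastic matrix whose entries differ from $1/n$ by at most $n^{-1}(\log n)^{-160}$ is qustochastic. Thus the largest qustochastic ball around the van der Waerden matrix has the same radius as the largest ball in the Birkhoff polytope, up to a power of $\log n$. It follows that all these matrices are induced by quantum channels with two Kraus operators, and that quaternionic Hadamard matrices depend on at least $n^2-3n-1$ parameters. We also disprove a conjecture of Gutkin.
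\end{abstract}
\maketitle

\section{Introduction}\label{intro}

For an $n$ by $n$ quaternionic matrix $X$, let $\phi(X)$ be the real matrix with entries $|X_{ij}|^2$. The map $\phi$ sends the unitary group $\U(n)$ and the quaternionic unitary group $\Sp(n)$ into the Birkhoff polytope $\pB_n$ of bistochastic matrices. The members of $\pU_n=\phi(\U(n))$ are called {\em unistochastic}. Following Chterental and Djokovi\'c \cite{CD}, the members of $\pQ_n=\phi(\Sp(n))$ are called {\em qustochastic}. The basic problem is to decide which bistochastic matrices lie in these sets, that is, which tables of transition probabilities come from transition amplitudes.

Both sets contain the center of $\pB_n$, the van der Waerden matrix $J_n$ with all entries $1/n$. Even near this point little is known. The set $\pU_n$ contains a ball around $J_n$ for $n=3$ but not for $n=4$ \cite{BEKTZ}. It contains one whenever there is a complex Hadamard matrix of order $n$ and defect zero, for instance when $n$ is prime \cite{TZ}. In \cite{CD} it is shown that $\pQ_4$ contains a ball around $J_4$. The last two results come from the implicit function theorem and do not address the size of the ball.

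We determine this size for $\pQ_n$, up to a logarithmic factor. Our main result (Theorem \ref{main}) is that for all large $n$ and all $B\in\pB_n$,
\begin{equation}\label{flat}
\max_{i,j}|nB_{ij}-1|\le(\log n)^{-160}
\end{equation}
implies $B\in\pQ_n$. No structure or genericity is required of $B$, and there is no arithmetic condition on $n$. For comparison, a relative deviation of $1$ already reaches the boundary of $\pB_n$. We have not tried to optimize the exponent. We have not been able to remove the logarithm, and the proof does not apply to $\pU_n$.

In section \ref{fourier} we write the problem as a system of quadratic equations and linearize it at the Fourier matrix. A direct use of the linearization meets two obstacles. It has many singular values which are zero or very small. Moreover, changing every entry by a relative amount $\eps$ can change a matrix by $\eps\sqrt n$ in operator norm. On the other hand, over the quaternions the linearization has a kernel of dimension at least $n(n+1)$.

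In section \ref{gauss} we study a Gaussian perturbation inside this kernel. It lifts the small singular values, and by adjusting its covariance we can prescribe the expected squared norms of the entries. In section \ref{qusto} we run a Newton type iteration on random matrices, which corrects the mean of the error and its fluctuation by different means. All corrections have mean zero, and so concentration of measure controls their operator norms. Passing from a covariance matrix to an actual solution of a quadratic system is a known theme, see \cite{BR}, and second order steps inside the kernel are used for random systems in \cite{MS}. We do not use the results of these papers.

In section \ref{conseq} we give applications to quaternionic Hadamard matrices, to the generalized unistochastic matrices of \cite{NOS}, and to quantum channels. For the last of these, the general construction of \cite{KCPZ} uses $n$ Kraus operators, while two suffice under (\ref{flat}). Gutkin \cite{G} conjectured that every large bistochastic matrix can be realized by amplitudes in $\bR^3$. Our theorem realizes the matrices satisfying (\ref{flat}) in $\bR^4$. We show that no fixed dimension suffices once the entries may be as large as $(2+\eps)/n$.

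Throughout the paper $n$ is sufficiently large, and rows and columns are indexed by the integers modulo $n$. We write $x\lesssim y$ if $x\le Cy$ for an absolute constant $C$. The symbol $\|\cdot\|$ without a subscript denotes the operator norm of a matrix, or of a linear map between Euclidean spaces. The Hadamard product is denoted by $\circ$. We fix the parameters
\[ \ell=(\log n)^3,\qquad \delta=\ell^{-16},\qquad \theta=\ell^{-25}. \]

\section{The Fourier Matrix}\label{fourier}

Let $V=M_n(\bH)$, with the real inner product $\langle X,Y\rangle={\rm Re}\tr X^*Y$. Let $W$ be the space of pairs $w=(\lambda,S)$, where $\lambda$ is a real $n$ by $n$ matrix with zero row and column sums and $S\in V$ is Hermitian. Its inner product is
\[ \langle(\lambda,S),(\tilde\lambda,\tilde S)\rangle=\frac1n\sum_{i,j}\lambda_{ij}\tilde\lambda_{ij}+\langle S,\tilde S\rangle . \]
Both Euclidean norms are written $\|\cdot\|_2$. We also need the norms
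\[ \|X\|_\infty=\max\Big(\|X\|,\ \sqrt n\max_{i,j}|X_{ij}|\Big),\qquad \|w\|_\infty=\max_{i,j}|\lambda_{ij}|+\|S\| . \]
On both spaces $n^{-1/2}\|\cdot\|_2\le\|\cdot\|_\infty\le2\sqrt n\,\|\cdot\|_2$.

For $w=(\lambda,S)$ define a self-adjoint operator $Q_w$ on $V$, and then a symmetric bilinear map $q:V\times V\to W$, by
\[ Q_wX=\lambda\circ X+XS,\qquad \langle w,q(X,Y)\rangle=\langle X,Q_wY\rangle . \]
The first component of $q(X,Y)$ is obtained by centering the rows and the columns of the matrix $[\,n\,{\rm Re}(\bar X_{ij}Y_{ij})\,]$. The second is the Hermitian part of $X^*Y$. The definitions give at once
\begin{equation}\label{basic}
\begin{aligned}
\|Q_wX\|_2&\le\|w\|_\infty\|X\|_2, & \|Q_wX\|_2&\le2\|w\|_2\|X\|_\infty,\\
\|q(X,Y)\|_2&\le2\|X\|_\infty\|Y\|_2, & \|q(X,Y)\|_\infty&\le5\|X\|_\infty\|Y\|_\infty .
\end{aligned}
\end{equation}

If $X^*X=I$ then $\phi(X)$ is bistochastic. Hence, for $B\in\pB_n$, we have $X\in\Sp(n)$ and $\phi(X)=B$ if and only if
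\begin{equation}\label{system}
q(X,X)=\beta,\qquad\text{where }\ \beta=(n(B-J_n),I).
\end{equation}

Let $\omega=e^{2\pi\qi/n}$ and let $F=[\omega^{ij}/\sqrt n]$ be the Fourier matrix. The linearization of (\ref{system}) at $F$ is
\[ D:V\to W,\qquad DX=2q(F,X),\qquad D^*w=2Q_wF . \]
We decompose $W=W_0\oplus W_1$. Here $W_0$ consists of the pairs with $S$ complex, and $W_1$ of the pairs with $\lambda=0$ and $S\in M_n(\bC)\qj$. Let $E\subseteq W$ be spanned by the eigenvectors of $DD^*$ with eigenvalue at most $\delta^2$, and let $P$ be the orthogonal projection onto $E$. Inverting $DD^*$ on $E^\perp$, we obtain a map $R=D^*(DD^*)^{-1}(1-P)$ with
\begin{equation}\label{R}
DR=1-P,\qquad\|R\|\le1/\delta .
\end{equation}

The next lemma says that $E$ is small and has a flat basis. The Fourier calculation in its proof is the one behind the known formula for the defect of $F$, see \cite{TZ,K}.

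\begin{lemma}\label{soft}
We have $E\subseteq W_0$ and $\dim E\le16\delta n^2$, and $\tr S=0$ for all $(\lambda,S)\in E$. There is an orthonormal basis $\{w_\alpha\}$ of $E$ such that $\|w_\alpha\|_\infty\le4/\sqrt n$.
\end{lemma}
\begin{proof}
Let $\chi_{a,b}=[\omega^{ai+bj}]$, and let $T_{a,b}$ be the monomial matrix with entry $\omega^{bj}$ in position $(j+a,j)$. Each of these two families is an orthogonal basis of $M_n(\bC)$, and
\[ \chi_{a,b}\circ F=FT_{a,b},\qquad T_{a,b}^*=\omega^{ab}T_{-a,-b}. \]
Let $W_{a,b}$ consist of those $(\lambda,S)\in W_0$ for which $\lambda$ is a complex linear combination of $\chi_{\pm(a,b)}$ and $S$ is one of $T_{\pm(a,b)}$. Then $\dim W_{a,b}\le4$. The coefficients of a unit vector $w\in W_{a,b}$ have modulus at most $n^{-1/2}$, so $\|w\|_\infty\le4/\sqrt n$.

The space $W$ is the orthogonal sum of $W_1$ and the distinct $W_{a,b}$. The images of these summands under $D^*$ are also mutually orthogonal. Thus $DD^*$ preserves each summand, and we may choose each $w_\alpha$ inside one of them. On $W_1$ and $W_{0,0}$ we have $\lambda=0$ and $\|D^*w\|_2=2\|w\|_2$, so these summands do not contribute to $E$. This proves everything except the dimension bound.

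Let $w=(\lambda,S)\in W_{a,b}$ and put $M=F^*(\lambda\circ F)$. Then $M^*=\omega^{ab}M$, $\|M\|_2=\|(\lambda,0)\|_2$ and $D^*w=2F(M+S)$. Taking the skew-Hermitian part of $M+S$ gives $\|D^*w\|_2\ge|1-\omega^{ab}|\,\|M\|_2$. As $\|S\|_2\le\|M\|_2+\frac12\|D^*w\|_2$, we get
\[ |1-\omega^{ab}|\,\|w\|_2\le3\|D^*w\|_2 . \]
So $W_{a,b}$ contributes to $E$ only if $|1-\omega^{ab}|\le3\delta$. For a fixed $a$ this holds for at most $2\delta n+\gcd(a,n)$ values of $b$. Since $n$ has at most $2\sqrt n$ divisors, $\sum_a\gcd(a,n)\le2n^{3/2}\le2\delta n^2$. The bound follows.
\end{proof}

\section{Gaussian Perturbations}\label{gauss}

The quaternions enter through the subspace
\[ K=\{F\Sigma\qj:\ \Sigma\in M_n(\bC),\ \Sigma^T=\Sigma\}\subseteq V . \]
For such $\Sigma$ the matrix $\Sigma\qj$ is skew-Hermitian, and the entries of $F\Sigma\qj$ are orthogonal to $\bC$. Hence $DK=0$. Let $\Pi$ be the orthogonal projection onto $K$. For $X\in K$ define $L_X:W\to K$ and $A_X:W\to W$ by
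\[ L_Xw=\Pi Q_wX,\qquad A_Xw=2q(X,L_Xw)=2L_X^*L_Xw . \]

From now on $g$ and $h$ are independent centered Gaussian vectors in $K$, whose coordinates in a real orthonormal basis are independent and have variance $1/n$. We first show that the mean of $A_g$ is close to the identity on $W_0$, apart from a trace term.

\begin{lemma}\label{mean}
For $w=(\lambda,S)\in W_0$ we have
\[ \bE A_gw=w+\Big(0,\frac{\tr S}{n}I\Big)+\frac2n\,q(F,Q_wF). \]
The last term has $\infty$-norm at most $10\|w\|_\infty/\sqrt n$. Furthermore $\bE\,q(g,g)=(0,(1+\frac1n)I)$.
\end{lemma}
\begin{proof}
Both sides lie in $W_0$, so we compare their inner products with $\tilde w=(\tilde\lambda,\tilde S)\in W_0$. Identify $F\Sigma\qj$ with $\Sigma\in M_n(\bC)=\bC^n\otimes\bC^n$. Then $\Pi=(1+\sigma)/2$, where $\sigma$ exchanges the two factors. Let $f_i^*$ be the $i$th row of $F$. Since $\qj S=S^T\qj$, the operator $Q_w$ becomes
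\[ Q=\sum_if_if_i^*\otimes H_i,\qquad H_i={\rm diag}(\lambda_{i,0},\dots,\lambda_{i,n-1})+S . \]
Define $\tilde Q$ and $\tilde H_i$ in the same way. The columns of $\lambda$ and $\tilde\lambda$ have sum zero, so
\[ \tr(Q\tilde Q)=\sum_i\tr(H_i\tilde H_i)=n\langle w,\tilde w\rangle . \]
Their rows have sum zero as well, so $f_k^*H_if_k=f_k^*Sf_k$ and
\[ \tr(\sigma Q\sigma\tilde Q)=\sum_{i,k}(f_k^*H_if_k)(f_i^*\tilde H_kf_i)=\tr S\,\tr\tilde S . \]
The $i$th row of $Q_wF$ is $f_i^*H_i$, and therefore
\[ {\rm Re}\tr(\sigma Q\tilde Q)={\rm Re}\sum_if_i^*H_i\tilde H_if_i=\langle Q_wF,Q_{\tilde w}F\rangle . \]
All these traces are taken over $\bC$. We conclude that
\[ \bE\langle\tilde w,A_gw\rangle=\frac4n\tr(\Pi Q\Pi\tilde Q)=\langle w,\tilde w\rangle+\frac1n\tr S\,\tr\tilde S+\frac2n\langle Q_wF,Q_{\tilde w}F\rangle, \]
which is the required formula. The estimate follows from (\ref{basic}) and $\|Q_wF\|_\infty\le\sqrt n\,\|w\|_\infty$. For the last assertion take $w=(0,I)$.
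\end{proof}

We shall use two known inequalities. The first is \cite[Theorem 1.5]{T}. Let $Y$ be a centered Gaussian $d$ by $d$ matrix such that $\bE|Yx|^2\le v$ and $\bE|Y^*x|^2\le v$ for all unit vectors $x$. Then
\begin{equation}\label{tropp}
\bP\big(\|Y\|>\ell\sqrt v\big)\le2d\,e^{-\ell^2/2}.
\end{equation}
Here a quaternionic matrix is regarded as a complex matrix of twice the size. The second is the Maurey--Pisier inequality \cite[Theorem 2.2]{P}. Let $f$ be a locally Lipschitz integrable map from $K$ to a finite dimensional vector space, with derivative $f'$, and let $\Phi$ be a convex function on that space. Then
\begin{equation}\label{pisier}
\bE\,\Phi\big(f(g)-\bE f\big)\le\bE\,\Phi\Big(\frac\pi2f'(g)h\Big).
\end{equation}

\begin{lemma}\label{linear}
Each of the following estimates fails with probability at most $n^3e^{-\ell^2/2}$.
\begin{itemize}
\item[(i)] If $M:K\to V$ is linear, then $\|Mh\|_\infty\le2\ell\|M\|$.
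\item[(ii)] If $M:K\to E$ is linear, and $G$ is a linear map from $E$ to $V$ or $W$ with $\|Gw_\alpha\|_\infty\le\gamma/\sqrt n$ for all $\alpha$, then $\|GMh\|_\infty\lesssim\ell^{-7}\gamma\|M\|$.
\end{itemize}
\end{lemma}
\begin{proof}
In both cases the covariance of $Mh$ is at most $\|M\|^2/n$ times the identity.

In (i) put $Y=Mh$. For a unit vector $x$, the $4n$ real coordinates of $Yx$ are inner products of $Y$ with unit vectors of $V$. So $\bE|Yx|^2\le4\|M\|^2$, and the same holds for $Y^*$. Also $n\,\bE|Y_{ij}|^2\le4\|M\|^2$. Apply (\ref{tropp}) to $Y$ and to each of its entries.

In (ii), every linear map $H$ from $E$ to a Euclidean space satisfies
\[ \bE|HMh|^2\le\frac{\|M\|^2}{n}\sum_\alpha|Hw_\alpha|^2 . \]
By Lemma \ref{soft}, we may therefore apply (\ref{tropp}) with $v=16\delta\gamma^2\|M\|^2$ to the matrix and to the $n^2$ scalars which occur in the definition of $\|GMh\|_\infty$. Finally $\ell\sqrt\delta=\ell^{-7}$.
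\end{proof}

Call a function $\eta(g,h)\ge0$ {\em tame} if it is bounded by $(n+\|g\|_2+\|h\|_2)^m$ with $m=(\log n)^{3/2}$. We have $\bP(\|g\|_2>t)\le e^{-t^2}$ for $t\ge n$. So if $\eta$ is tame and $\Omega$ is an event of probability at most $p$, where $p\ge e^{-n}$, then
\begin{equation}\label{tame}
\bE(\eta1_\Omega)\le(3n)^mp+e^{-n}\le e^{\ell/2}p .
\end{equation}
This lets us pass from linear to nonlinear functions of $g$.

\begin{lemma}\label{transfer}
Let $f$ be as in (\ref{pisier}), and let $N$ be a norm such that $N(f'(g)h)$ is tame. Suppose that $\bP(N(f'(g)h)>\tau)\le p$, where $\tau\ge n^{-10}$ and $p\ge e^{-n}$. Then
\[ \bP\big(N(f(g)-\bE f)>3\tau\big)\le e^\ell p . \]
\end{lemma}
\begin{proof}
Take $\Phi(x)=\max(N(x)-2\tau,0)$. By (\ref{tame}) the right hand side of (\ref{pisier}) is at most $2e^{\ell/2}p$. By Markov's inequality the probability in question is at most $2\tau^{-1}e^{\ell/2}p$.
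\end{proof}

We can now show that the perturbation $g$ acts nondegenerately on $E$.

\begin{proposition}\label{good}
With probability at least $1-e^{-\ell^2/3}$ we have
\[ \|g\|_\infty\le2\ell,\qquad\max_\alpha\|L_gw_\alpha\|_\infty\le\frac{8\ell}{\sqrt n},\qquad\|PA_gP-P\|\lesssim\ell^{-6}, \]
and consequently $\|L_g\|\le4\ell$ and $\|A_g\|\le32\ell^2$.
\end{proposition}
\begin{proof}
The first two estimates follow from Lemma \ref{linear} (i), since the map $g\mapsto L_gw_\alpha$ has norm at most $\|w_\alpha\|_\infty$. The last two follow from (\ref{basic}).

The derivative of $PA_gP$ in the direction $h$ is $2(Y+Y^*)$, where $Y=PL_g^*L_hP$. Fix a value of $g$ satisfying the first two estimates. Then $Y$ is a centered Gaussian operator on $E$. For a unit vector $x\in E$, (\ref{basic}) and Lemma \ref{soft} give
\begin{align*}
\bE\|Yx\|_2^2&=\sum_\alpha\bE\langle L_gw_\alpha,Q_xh\rangle^2\le\frac4n\sum_\alpha\|L_gw_\alpha\|_\infty^2\lesssim\delta\ell^2,\\
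\bE\|Y^*x\|_2^2&=\sum_\alpha\bE\langle L_gx,Q_{w_\alpha}h\rangle^2\le\frac{\|L_g\|^2}{n}\sum_\alpha\|w_\alpha\|_\infty^2\lesssim\delta\ell^2 .
\end{align*}
By (\ref{tropp}), $\|Y\|\lesssim\ell^2\sqrt\delta=\ell^{-6}$ outside an event of probability at most $n^6e^{-\ell^2/2}$ in $(g,h)$. Lemma \ref{transfer} gives the same bound for $PA_gP-\bE PA_gP$. Since $\tr S=0$ on $E$, Lemma \ref{mean} shows that $\bE PA_gP=P+\frac1{2n}PDD^*P$. The last term has norm less than $1/n$.
\end{proof}

\section{Qustochastic Matrices}\label{qusto}

Recall that $U\in\Sp(n)$ is a {\em regular point} of $\phi$ if the differential of $\phi$ on the tangent space of $\Sp(n)$ at $U$ has rank $\dim\pB_n=(n-1)^2$.

\begin{theorem}\label{main}
There is an $n_0$ such that the following holds for all $n\ge n_0$. If $B\in\pB_n$ and
\[ \Big|B_{ij}-\frac1n\Big|\le\frac{1}{n(\log n)^{160}}\quad\text{for all }i,j, \]
then $B=\phi(U)$ for some $U\in\Sp(n)$ which is a regular point of $\phi$.
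\end{theorem}
\begin{proof}
We construct random matrices $X_0,X_1,\dots$, each a function of $g$, which solve (\ref{system}) with increasing accuracy. Put
\[ \eps_k=2^{-k}\cdot8\ell\theta^2 . \]
We stop at the first $k$ with $\eps_k\le n^{-4}$, so there are $O(\log n)$ iterations.

\smallskip
Step $1$: The iteration. Start with
\[ X_0=cF+\theta g,\qquad c=\sqrt{1-\theta^2(1+1/n)} . \]
Given $X=X_k$, let $e=e_k$ be the point nearest to $q(X,X)-\beta$ in the ball $\|\cdot\|_2\le n$ of $W$. This truncation only serves to limit the growth on exceptional events. By (\ref{basic}) it has no effect in a neighborhood of any point where $\|X\|_\infty\le2$.

We shall see in a moment that $\bE e\in W_0$. Let $u=(\lambda,S)\in W_0$ be the solution of
\[ u+\Big(0,\frac{\tr S}{n}I\Big)=-\bE e . \]
It is not random, and $\|u\|_\infty\le2\|\bE e\|_\infty$. Define in turn
\begin{gather*}
w=-P(e-\bE e),\qquad Z=L_g(u+w),\qquad y=e+2q(g,Z),\\
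\rho=-R(y-\bE y),\qquad\Delta=\theta^{-1}Z+\rho,\qquad X_{k+1}=X+\Delta .
\end{gather*}
Thus $u$ corrects the mean of the error, $w$ corrects its fluctuation in $E$, and $\rho$ corrects the remaining fluctuation.

Write $X=F+\theta g+\xi$, with $\xi=\xi_k$. Since $DZ=0$, we have
\[ q(X_{k+1},X_{k+1})-q(X,X)=D\rho+2q(g,Z)+r, \]
where
\[ r=2\theta\,q(g,\rho)+q(\xi_k+\xi_{k+1},\Delta). \]
By (\ref{R}), wherever neither error is truncated,
\begin{equation}\label{newerr}
e_{k+1}=\bE y+P(y-\bE y)+r .
\end{equation}

Let $\iota$ denote conjugation of all entries by $\qi$, acting on $V$ and on $W$. It fixes $F$ and $W_0$, and it equals $-1$ on $K$ and on $W_1$. All operations above commute with $\iota$. By induction $X_k(-g)=\iota X_k(g)$ and $e_k(-g)=\iota e_k(g)$. Hence $\bE e\in W_0$, as claimed. As $E\subseteq W_0$, it also follows that $w$ is an even function of $g$, so that $L_gw$ is odd. Therefore
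\begin{equation}\label{centered}
\bE w=0,\qquad\bE L_gw=0,\qquad\bE\rho=0 .
\end{equation}

\smallskip
Step $2$: Exceptional events. All the functions of $g$ just defined are locally Lipschitz. Because of the truncation, their norms are at most $(n+\|g\|_2)^C$ for an absolute constant $C$. One iteration multiplies a bound for their derivatives by a factor of the same form. So the norms of these functions, and of their derivatives in the direction $h$, are tame throughout.

Below, estimates for random quantities are asserted outside an exceptional event. Initially this is the exceptional event of Proposition \ref{good}. In each iteration we enlarge it by a bounded number of applications of Lemma \ref{linear} and Lemma \ref{transfer}. This multiplies the bound for its probability by $e^{O(\ell)}$. Hence that probability never exceeds
\[ \exp\big(-\ell^2/3+O(\ell\log n)\big)\le e^{-\ell^2/4}. \]
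By (\ref{tame}), the exceptional event contributes at most $e^{-\ell^2/5}$ to any of the expectations below. As $\eps_k\ge n^{-5}$, such terms are absorbed in the implied constants. When Lemma \ref{linear} is applied to a derivative, it is applied with $g$ held fixed.

\smallskip
Step $3$: The estimates. We prove by induction that
\begin{equation}\label{ind}
\|\bE e_k\|_\infty\le\ell^{-4}\eps_k,\qquad\|e_k'\|\le\eps_k .
\end{equation}
By Lemma \ref{mean} and $Dg=0$,
\[ q(X_0,X_0)-\beta=\theta^2\big(q(g,g)-\bE\,q(g,g)\big)-(n(B-J_n),0). \]
The derivative of this function has norm at most $4\theta^2\|g\|_\infty\le\eps_0$. Since $\ell^{-4}\eps_0=8(\log n)^{-159}$, the hypothesis on $B$ gives (\ref{ind}) for $k=0$.

Assume (\ref{ind}) up to the index $k$, and write $\eps=\eps_k$. Then $\|u\|_\infty\le2\ell^{-4}\eps$, and Lemma \ref{linear} (i) gives $\|L_gu\|_\infty\lesssim\ell^{-3}\eps$. The derivative $w'=-Pe'$ maps into $E$ and has norm at most $\eps$. By Lemma \ref{linear} (ii) with $\gamma=4$, Lemma \ref{transfer} and (\ref{centered}),
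\[ \|w\|_\infty\lesssim\ell^{-7}\eps . \]
Next, $(L_gw)'h=L_hw+L_gw'h$. Apply Lemma \ref{linear} (i) to the first term, and Lemma \ref{linear} (ii) with $G=L_g$ and $\gamma=8\ell$ to the second. Both terms have $\infty$-norm $\lesssim\ell^{-6}\eps$. Using Lemma \ref{transfer} and (\ref{centered}) again, we obtain
\begin{equation}\label{Z}
\|L_gw\|_\infty\lesssim\ell^{-6}\eps,\qquad\|Z\|_\infty\lesssim\ell^{-3}\eps .
\end{equation}
Also $\|Z'\|\le\|u+w\|_\infty+\|L_g\|\,\|w'\|\lesssim\ell\eps$.

Now consider $y=e+A_gu+2q(g,L_gw)$. By Lemma \ref{mean} and the choice of $u$, the mean of $e+A_gu$ has $\infty$-norm at most $\eps/\sqrt n$. Together with (\ref{basic}) and (\ref{Z}) this gives
\begin{equation}\label{Ey}
\|\bE y\|_\infty\lesssim\ell^{-5}\eps .
\end{equation}
The derivative of $y$ is
\[ y'h=e'h+A_gw'h+2q(h,Z)+2q\big(g,L_h(u+w)\big). \]
By (\ref{basic}), the last two terms define operators of norm $\lesssim\ell^{-3}\eps$. The image of the first two under $P$ is $(PA_gP-P)w'h$. So Proposition \ref{good} yields
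\begin{equation}\label{dy}
\|y'\|\lesssim\ell^2\eps,\qquad\|Py'\|\lesssim\ell^{-3}\eps .
\end{equation}
From (\ref{R}) we get $\|\rho'\|\lesssim\ell^{18}\eps$. Lemma \ref{linear} (i), Lemma \ref{transfer} and (\ref{centered}) then give $\|\rho\|_\infty\lesssim\ell^{19}\eps$. Since $\theta=\ell^{-25}$, it follows that
\[ \|\Delta\|_\infty\lesssim\ell^{-3}\eps/\theta,\qquad\|\Delta'\|\lesssim\ell\eps/\theta . \]
The implied constants so far do not depend on $k$. We sum over the iterations, using $\xi_0=(c-1)F$ and $\sum_j\eps_j\le16\ell\theta^2$, and find that
\begin{equation}\label{xi}
\|\xi_j\|_\infty\lesssim\ell^{-2}\theta,\qquad\|\xi_j'\|\lesssim\ell^2\theta\qquad(j\le k+1).
\end{equation}
In particular $\|X_j\|_\infty\le2$, so (\ref{newerr}) is valid. By (\ref{basic}),
\begin{align*}
\|r\|_\infty&\lesssim\theta\ell^{20}\eps+\ell^{-2}\ell^{-3}\eps\lesssim\ell^{-5}\eps,\\
\|r'\|&\lesssim\theta\ell^{19}\eps+\ell^2\ell^{-3}\eps+\ell^{-2}\ell\,\eps\lesssim\ell^{-1}\eps .
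\end{align*}
Substituting these bounds, (\ref{Ey}) and (\ref{dy}) into (\ref{newerr}), we obtain
\[ \|\bE e_{k+1}\|_\infty\lesssim\ell^{-5}\eps,\qquad\|e_{k+1}'\|\lesssim\ell^{-1}\eps . \]
Both bounds have gained a factor of $\ell$, so (\ref{ind}) holds for $k+1$ when $n$ is large.

\smallskip
Step $4$: An exact solution. Let $k$ be the last index. If $\|h\|_2\le n$ then $\|e_k'h\|_\infty\le2n^{3/2}\eps_k$. By Lemma \ref{transfer} and (\ref{ind}),
\[ \|e_k\|_2\lesssim n^2\eps_k\le n^{-2}. \]
Fix one value of $g$ outside the exceptional event, and write $X$, $\xi$, $e$ for the values of $X_k$, $\xi_k$, $e_k$.

We claim that the map $2q(X,\cdot):V\to W$ has a right inverse $G$ with $\|G\|\lesssim\ell^{26}$. For $v\in W$ put
\[ \rho_v=R(v-A_gPv),\qquad\Delta_v=\theta^{-1}L_gPv+\rho_v . \]
Then $\|\rho_v\|_2\lesssim\ell^{18}\|v\|_2$ and $\|\Delta_v\|_2\lesssim\ell^{26}\|v\|_2$. As in Step $1$,
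\[ 2q(X,\Delta_v)-v=(PA_gP-P)v+2\theta\,q(g,\rho_v)+2q(\xi,\Delta_v). \]
By Proposition \ref{good}, (\ref{basic}) and (\ref{xi}), the right hand side has Euclidean norm $\lesssim\ell^{-1}\|v\|_2$. The claim follows by summing a geometric series.

The matrix $U=X+Gv$ solves (\ref{system}) if and only if
\[ v=-e-q(Gv,Gv). \]
By (\ref{basic}) we have $\|q(Gv_1,Gv_2)\|_2\lesssim\ell^{52}\sqrt n\,\|v_1\|_2\|v_2\|_2$. So the right hand side is a contraction of the ball $\|v\|_2\le1/n$ into itself. Its fixed point gives $U\in\Sp(n)$ with $\phi(U)=B$.

The same estimate shows that $x\mapsto2q(U,Gx)$ differs from the identity of $W$ by $O(\ell^{52}/\sqrt n)$ in norm. Thus $2q(U,\cdot)$ is onto. A preimage of $(\lambda,0)$ is a tangent vector to $\Sp(n)$ at $U$, and the differential of $\phi$ sends it to $\lambda/n$. Hence $U$ is a regular point.
\end{proof}

\section{Consequences and a Counterexample}\label{conseq}

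In the usual Euclidean metric on real matrices, the distance from $J_n$ to each facet of $\pB_n$ is $1/(n-1)$. No entry of a matrix exceeds its Euclidean norm in modulus, so we have the following.

\begin{corollary}
For $n\ge n_0$, the radius $r_n$ of the largest ball in $\pQ_n$ centered at $J_n$ satisfies
\[ \frac1{n(\log n)^{160}}\le r_n\le\frac1{n-1}. \]
\end{corollary}

A {\em quaternionic Hadamard matrix} is a matrix $\sqrt n\,U$ with $U\in\Sp(n)$ and $\phi(U)=J_n$. Two of them are {\em equivalent} if they differ by monomial factors from $\Sp(n)$ on the left and on the right.

\begin{corollary}
For $n\ge n_0$, the quaternionic Hadamard matrices of order $n$ depend on at least $n^2-3n-1$ real parameters up to equivalence.
\end{corollary}
\begin{proof}
Take $B=J_n$ in Theorem \ref{main}. Near $U$ the fibre of $\phi$ is a manifold of dimension $(2n^2+n)-(n-1)^2=n^2+3n-1$. The equivalence classes have dimension at most $6n$.
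\end{proof}

For $n=4$ the same count gives $3$, which is the number of parameters of the generic family found in \cite{CD}.

A matrix $B$ is {\em $s$-unistochastic} if there is a matrix in $\U(ns)$, divided into $s$ by $s$ blocks, whose $(i,j)$ block has squared Euclidean norm $sB_{ij}$, see \cite{NOS}. A quantum channel is given by complex matrices $M_1,\dots,M_t$ with $\sum M_a^*M_a=I$, its {\em Kraus operators}. Its {\em classical action} is the matrix $\sum\phi(M_a)$, see \cite{KCPZ}.

\begin{corollary}
Every matrix $B$ as in Theorem \ref{main} is $2$-unistochastic, and is the classical action of a channel with two Kraus operators.
\end{corollary}
\begin{proof}
For the first assertion, replace each entry of $U$ by the $2$ by $2$ complex matrix which represents it. For the second, write $U=M_1+\bar M_2\qj$ with $M_1$ and $M_2$ complex. Then $\phi(M_1)+\phi(M_2)=B$, and the complex part of $U^*U=I$ reads $M_1^*M_1+M_2^*M_2=I$.
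\end{proof}

Gutkin \cite{G} calls $B\in\pB_n$ {\em $d$-orthostochastic} if there are vectors $v_{ij}\in\bR^d$ with $|v_{ij}|^2=B_{ij}$ and $\sum_i\langle v_{ij},v_{ik}\rangle=0$ for $j\ne k$. Every qustochastic matrix is $4$-orthostochastic. He conjectured that for large $n$ every matrix in $\pB_n$ is $3$-orthostochastic \cite[Conjecture 1]{G}. This fails even at relative distance $1+\eps$ from $J_n$. We use the known fact that Kneser graphs need not have orthogonal representations of bounded dimension, see \cite{H}.

\begin{proposition}
For every $d$ and every $\eps>0$ there are arbitrarily large $n$ and matrices $B\in\pB_n$, with all entries at most $(2+\eps)/n$, which are not $d$-orthostochastic.
\end{proposition}
\begin{proof}
Partition the unit sphere of $\bR^d$ into finitely many sets of diameter less than $\sqrt2$, say $t$ of them. Let $k$ be large, and put $m=2k+t$ and $N=m\binom mk$. Take the incidence matrix of the points and the $k$-subsets of an $m$-set. Repeat each row $\binom mk$ times and each column $m$ times, and multiply by $m/k$. The result is an $N$ by $N$ matrix with all row and column sums equal to $N$. Border it by a zeroth row and column of ones and divide by $n=N+1$. This gives $B\in\pB_n$ with entries at most $(2+t/k)/n$.

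Suppose that vectors $v_{ij}$ exist. If the columns $j$ and $j'$ correspond to disjoint subsets, then their supports meet only in the zeroth row. So the nonzero vectors $v_{0j}$ and $v_{0j'}$ are orthogonal. Choose one column $j$ for each $k$-subset, and color the subset by the part which contains $v_{0j}/|v_{0j}|$. Disjoint subsets receive different colors. By Lov\'asz's theorem \cite{L}, such a coloring needs at least $m-2k+2=t+2$ colors, a contradiction.
\end{proof}

\section{Open Problems}\label{openp}

We end with three questions which our method does not settle.

\begin{problem}
Can the factor $(\log n)^{160}$ in Theorem \ref{main} be replaced by an absolute constant?

The logarithms come from controlling all entries of the random corrections at once.
\end{problem}

\begin{problem}
Does $\pU_n$ contain a ball of radius $n^{-1-o(1)}$ around $J_n$?

After the phases of rows and columns are removed, $\U(n)$ has the same dimension as $\pB_n$. So there is no evident substitute for the space $K$.
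\end{problem}

\begin{problem}
Is every bistochastic matrix with entries at most $(2-\eps)/n$ a $d$-orthostochastic matrix, for some $d$ which depends only on $\eps$?
\end{problem}

\end{document}
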